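\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{enumerate}
\usepackage{amsmath,amsthm,amssymb,amsfonts,parskip}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\eps}{\varepsilon}
\newcommand{\mc}[1]{\mathcal{#1}}

\title{Optimal edge-colorings of $K_{n,n}$ with no 2-colored $C_{2k}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $r(K_{n,n},C_{2k},3)$ be the least number of colors in an edge-coloring of $K_{n,n}$ that gives every $2k$-cycle three or more colors. Bal and Bennett conjectured that $r(K_{n,n},C_{2k},3)=\frac{3k-2}{2(k-1)(2k-1)}n+o(n)$ for every $k\ge2$, and this was known for $k\le 3$. We prove the conjecture by giving the matching lower bound for all $k$. We also show that in any asymptotically optimal coloring with $k\ge3$, almost every edge lies in a monochromatic component isomorphic to $K_{k-1,2k-1}$.
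\end{abstract}

\section{Introduction}

An edge-coloring of a graph $G$ is an \emph{$(H,q)$-coloring} if no copy of $H$ in $G$ receives fewer than $q$ colors. The \emph{generalized Ramsey number} $r(G,H,q)$ is the least number of colors in such a coloring. For complete graphs, the study of these numbers goes back to Erd\H{o}s and Shelah \cite{E} and was developed by Erd\H{o}s and Gy\'arf\'as \cite{EG}. Axenovich, F\"uredi and Mubayi \cite{AFM} took up the case $G=K_{n,n}$, and among other results they showed that $r(K_{n,n},C_4,3)\ge\frac23n$. Joos and Mubayi \cite{JM} proved that this bound is asymptotically tight. Their coloring comes from the conflict-free matching method of Glock, Joos, Kim, K\"uhn and Lichev \cite{GJKKL}, which was developed independently by Delcourt and Postle \cite{DP}.

Longer cycles were considered by Bal, Bennett, Heath and Zerbib \cite{BBHZ} and by Lane and Morrison \cite{LM}, who determined $r(K_{n,n},C_{2k},3)$ up to a constant factor. To our knowledge, the best bounds so far are those of Bal and Bennett \cite{BB}. Writing
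\[
c_k:=\frac{3k-2}{2(k-1)(2k-1)},
\]
they proved that for $k\ge4$
\begin{equation}\label{eqn:previous}
\frac{4\sqrt{k^4-6k^3+12k^2-9k+2}-4k^2+12k-5}{2(k-2)}\,n\le r(K_{n,n},C_{2k},3)\le c_kn+o(n),
\end{equation}
and that $r(K_{n,n},C_6,3)=c_3n+o(n)$. They conjectured that $c_k$ is the correct constant for every $k\ge2$, and they verified the corresponding lower bound for colorings in which every monochromatic component is a $K_{k-1,b}$ with $b\ge k$. Our main theorem proves the conjecture.

\begin{theorem}\label{thm:main}
For all $k\ge3$ and $n\ge1$ we have
\begin{equation}\label{eqn:lower}
r(K_{n,n},C_{2k},3)\ge c_kn+\frac{k-1}{2k(2k-1)}.
\end{equation}
Consequently, for every fixed $k\ge2$,
\begin{equation}\label{eqn:asymptotic}
r(K_{n,n},C_{2k},3)=\frac{3k-2}{2(k-1)(2k-1)}\,n+o(n).
\end{equation}
\end{theorem}

The case $k=2$ of \eqref{eqn:asymptotic} is the result of \cite{AFM,JM}, and the case $k=3$ is in \cite{BB}. For $k=4$, the lower bound in \eqref{eqn:previous} is about $0.227n$, while the true value is $\frac5{21}n+o(n)\approx0.238n$. For large $k$, the lower bound in \eqref{eqn:previous} is about $\frac{n}{2k}$ and \eqref{eqn:lower} is about $\frac{3n}{4k}$.

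The coloring of Bal and Bennett consists mostly of monochromatic copies of $K_{k-1,2k-1}$ whose smaller sides are taken from a sparse family. Our second theorem says that both of these features are forced.

\begin{theorem}\label{thm:stability}
Let $k\ge3$ and $\eps>0$, and consider a $(C_{2k},3)$-coloring of $K_{n,n}$ with at most $(c_k+\eps)n$ colors. Then all but at most $100k^7\eps n^2$ edges lie in monochromatic components isomorphic to $K_{k-1,2k-1}$. Moreover, at most $100k^7\eps n^2$ pairs of vertices are contained in the smaller side of such a component.
\end{theorem}

Let us explain the idea behind the lower bound. A coloring with few colors must have dense color classes. The argument in \cite{BB} strips vertices of small degree from each color class to find copies of $K_{k-1,b}$ with $b\ge k$, and then uses the fact that a pair of vertices lies in the larger side of at most one of them. We keep this outline. The difficulty is that a color class can have nearly $k-2$ edges per vertex without containing such a copy, whereas the conjectured optimum has only about $2k/3$ edges per vertex. We therefore replace the bicliques by a wider class of graphs, which we call cores, and which need only have minimum degree $k/2$. A pair of vertices can lie in the larger sides of several cores. However, we show that each of these cores uses up a fraction of the pair, depending on the degrees, and that the fractions sum to at most $1$. These fractions are exactly large enough to pay for the edges of each color class in excess of $\frac{k(k-1)}{2k-1}$ per vertex. To find cores we use the classical path rotation arguments of Dirac \cite{Dirac} and P\'osa \cite{Posa}; see \cite{GRS,Jackson} for related results on bipartite graphs.

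Section \ref{sec:LB} contains the proof of \eqref{eqn:lower}, and Section \ref{sec:stability} the proof of Theorem \ref{thm:stability}. The upper bound in \eqref{eqn:asymptotic} is due to Bal and Bennett, and for completeness we verify their construction in Section \ref{sec:UB}. We end with some open problems in Section \ref{sec:conclusion}.

From now on $k\ge3$ is fixed, $A$ and $B$ are the parts of $K_{n,n}$, and $P_j$ is the path on $j$ vertices. We write $N_H(v)$ and $d_H(v)$ for the neighborhood and degree of $v$ in $H$, and $x\sim y$ when $x$ and $y$ are adjacent. Asymptotic notation refers to $n\to\infty$.

\section{Lower bound for $k\ge3$}\label{sec:LB}

Let
\[
\theta:=\frac{k(k-1)}{2k-1},\qquad \eta:=\frac k2-\theta=\frac{k}{2(2k-1)},\qquad \lambda:=\frac{(k-1)^2}{2(2k-1)^2}.
\]
We will use the following facts, which are checked directly:
\begin{equation}\label{eqn:theta}
\theta-\frac{k-1}{2}\ge\frac15,\qquad \eta>\frac14,\qquad \theta=(2k-2)\eta,\qquad (k-1)(k-\theta)=k\theta,\qquad 1-2\lambda=2\theta c_k.
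\end{equation}
Also, for every integer $b$,
\begin{equation}\label{eqn:quadratic}
\frac{b(b-1)}{2(2k-1)}-(b-k)=\frac{(b-2k)(b-2k+1)}{2(2k-1)}\ge0.
\end{equation}
The \emph{surplus} of a graph $G$ is $\xi(G):=|E(G)|-\theta|V(G)|$. The constant $\theta$ is chosen so that $\xi(K_{k-1,k})=0$.

\subsection{Cores and their weights}

A \emph{core} is a bipartite graph $H$ with nonempty parts $Y$ and $Z$, called its \emph{small side} and \emph{large side}, such that the following hold.
\begin{enumerate}[(K1)]
\item We have $|Y|\le k-1$, every vertex of $Y$ has degree at least $k$, and every vertex of $Z$ has degree at least $k/2$.
\item For all distinct $u,v\in Z$ and every $F\subseteq Z\setminus\{u,v\}$ with $|F|\le k-1-|Y|$, the graph $H-F$ has a path from $u$ to $v$ containing all of $Y$.
\end{enumerate}
For example, $K_{a,b}$ is a core if $k/2\le a\le k-1$ and $b\ge k$, since at least $a+1$ vertices of $Z$ remain after deleting $F$. The \emph{weight} of a core is
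\[
w(H):=(|Z|-1)\sum_{z\in Z}\frac{2d_H(z)-k+1}{k-1}.
\]

\begin{lemma}\label{lem:pair}
Let $H_1,\dots,H_s$ be edge-disjoint monochromatic cores in a $(C_{2k},3)$-coloring of $K_{n,n}$. If two distinct vertices $u,v$ lie in the large side of every $H_i$, then
\[
\sum_{i=1}^s\frac{2d_{H_i}(u)-k+1}{k-1}\le1.
\]
\end{lemma}

\begin{proof}
Let $Y_i$ and $Z_i$ be the small and large sides of $H_i$. We may assume that $u,v\in B$, so that $Y_i\subseteq A$ and $Z_i\subseteq B$, and that $Y_1$ is a largest set among the $Y_i$. Put $h:=k-|Y_1|$, so $1\le h<k$.

Fix $i\ge2$ and let $S:=N_{H_i}(u)\setminus Y_1$. We claim that $|S|\le(k-1)/2$. Suppose instead that $|S|\ge k/2$. Then in $H_i$ every vertex of $Z_i$ has at least $k/2+k/2-|Y_i|\ge h$ neighbors in $S$. We build a path $vy_1z_1y_2\cdots z_{h-1}y_h$ in $H_i-u$ with all $y_j\in S$, as follows. Let $y_1$ be a neighbor of $v$ in $S$. Given $y_j$ with $j<h$, choose a neighbor $z_j$ of $y_j$ outside $\{u,v,z_1,\dots,z_{j-1}\}$, which is possible since $y_j$ has degree at least $k$. Then choose a neighbor $y_{j+1}$ of $z_j$ in $S\setminus\{y_1,\dots,y_j\}$.

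Since $y_h\in S$, the path extends to $u$. Now apply (K2) to $H_1$ with $F=\{z_1,\dots,z_{h-1}\}\cap Z_1$. This gives a second path from $u$ to $v$, internally disjoint from the first and containing $Y_1$. The two paths form a cycle with at most two colors and with exactly $h+|Y_1|=k$ vertices in $A$. This contradiction proves the claim.

Thus $|N_{H_i}(u)\cap Y_1|\ge d_{H_i}(u)-\frac{k-1}2$ for each $i\ge2$. The sets $N_{H_i}(u)$ are pairwise disjoint because the cores are edge-disjoint, so
\[
d_{H_1}(u)+\sum_{i=2}^s\left(d_{H_i}(u)-\frac{k-1}2\right)\le|Y_1|\le k-1.
\]
Subtracting $\frac{k-1}2$ and dividing by $\frac{k-1}2$ gives the lemma.
\end{proof}

There are $2n(n-1)$ ordered pairs $(u,v)$ of distinct vertices in the same part of $K_{n,n}$. Summing Lemma \ref{lem:pair} over these pairs, we see that any family $\mc F$ of edge-disjoint monochromatic cores in a $(C_{2k},3)$-coloring satisfies
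\begin{equation}\label{eqn:totalweight}
\sum_{H\in\mc F}w(H)\le2n(n-1).
\end{equation}

\subsection{Finding cores}

When $k$ is even, vertices of degree exactly $k/2$ need separate attention. Call a non-isolated vertex $y$ \emph{reducible} if all of its neighbors have degree exactly $k/2$, and some $d(y)-(k-2)$ or more of them have the same neighborhood.

\begin{lemma}\label{lem:rotation}
Let $G$ be a bipartite graph with parts $Y,Z$ in which every vertex of $Z$ has degree at least $k/2$. Suppose that $P=z_0y_1z_1\cdots y_tz_t$ is a longest path in $G$, where $z_0\in Z$ and $t\le k-1$. Then at least one of the following holds.
\begin{enumerate}[(a)]
\item There is a cycle $Q$ with $V(Q)\cap Y=\{y_1,\dots,y_t\}$ and $|V(Q)\setminus V(P)|\le1$.
\item $t=k-1$ and $y_1$ is reducible.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that (a) fails. All neighbors of $z_0$ and $z_t$ lie on $P$, and in particular $t\ge2$. Let
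\[
I:=\{j\in[t-1]:z_0\sim y_{j+1}\},\qquad J:=\{j\in[t-1]:z_t\sim y_j\},
\]
so that $|I|=d(z_0)-1$ and $|J|=d(z_t)-1$. If $j\in I\cap J$, then $z_0y_1\cdots y_jz_ty_t\cdots y_{j+1}z_0$ is a cycle as in (a). So $I$ and $J$ are disjoint, and
\[
k-2\le|I|+|J|\le t-1\le k-2.
\]
Hence $t=k-1$, both ends of $P$ have degree $k/2$, and $I=[t-1]\setminus J$. The same conclusions hold for any other longest path that has its ends in $Z$, passes through $y_1,\dots,y_t$ in some order, and has at most one vertex outside $P$.

For $j\in I$, the path $z_jy_j\cdots y_1z_0y_{j+1}\cdots z_t$ is of this kind, so $d(z_j)=k/2$. By symmetry the same is true for $j\in J$. Thus $z_1,\dots,z_{t-1}$ all have degree $k/2$.

Now let $z$ be a neighbor of $y_1$ other than $z_1,\dots,z_{t-1}$. We have $z\ne z_t$, since (a) fails. So we may replace $z_0$ by $z$ in $P$. This does not change $J$, so it does not change $I=[t-1]\setminus J$, and therefore $N(z)=N(z_0)$. As $t-1=k-2$, the vertex $y_1$ is reducible.
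\end{proof}

\begin{lemma}\label{lem:smallside}
Let $G$ be a connected $P_{2k}$-free bipartite graph with minimum degree at least $k/2$ and with no reducible vertex. Then one part of $G$ has at most $k-1$ vertices.
\end{lemma}

\begin{proof}
Let $P$ be a longest path. It has $2t$ or $2t+1$ vertices for some $t\le k-1$.

Suppose first that $P=z_1y_1\cdots z_ty_t$. The sets $\{j:z_1\sim y_j\}$ and $\{j:y_t\sim z_j\}$ are subsets of $[t]$ of size at least $k/2$, so they have a common element $j$. Then $z_1y_1\cdots z_jy_tz_t\cdots y_jz_1$ is a cycle on $V(P)$. Since $G$ is connected and $P$ is longest, $V(G)=V(P)$ and we are done.

Now suppose that $P=z_0y_1\cdots y_tz_t$, and name the parts $Y,Z$ so that $z_0\in Z$. Lemma \ref{lem:rotation} gives a cycle $Q$ of length $2t$. The graph $G-V(Q)$ has no edges, since otherwise connectivity would give a path on $2t+2$ vertices. As $|Z|\ge t+1$, some $z^*\in Z$ is not on $Q$. If $|Y|>t$, then also some $y^*\in Y$ is not on $Q$. Each of $y^*,z^*$ has at least $k/2$ neighbors, all of them on $Q$. Since $k>t$, a perfect matching of $Q$ contains an edge $zy$ with $y^*\sim z$ and $z^*\sim y$. Adding $y^*z$ and $yz^*$ to $Q-zy$ gives a path on $2t+2$ vertices, a contradiction. Hence $|Y|=t\le k-1$.
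\end{proof}

\begin{lemma}\label{lem:core}
Let $H$ be a bipartite graph with nonempty parts $Y,Z$, where $|Y|\le k-1$. Suppose that every vertex of $Y$ has degree at least $k+1$ and every vertex of $Z$ has degree at least $k/2$. If $|Y|=k-1$, suppose also that $H$ has no reducible vertex. Then $H$ is a core.
\end{lemma}

\begin{proof}
Let $a:=|Y|$, and let $u,v,F$ be as in (K2). In $H^-:=H-(F\cup\{u,v\})$, every vertex of $Y$ has degree at least $(k+1)-(k-1-a)-2=a$.

We first find a cycle in $H-F$ that contains $Y$ and at most one of $u,v$. Take a path $y_1z_1\cdots z_{t-1}y_t$ in $H^-$ with $y_1\in Y$ and $t$ as large as possible, and put $U:=\{y_1,\dots,y_t\}$. Since $t-1<a$, the vertices $y_1$ and $y_t$ have neighbors $z_0$ and $z_t$ in $H^-$, respectively, that are not on this path. By maximality $N(z_0)\subseteq U$, so $t\ge k/2$. In each of the following cases we get a cycle $Q$ with $V(Q)\cap Y=U$.
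\begin{itemize}
\item If $z_0=z_t$, then this vertex closes the path to a cycle $Q\subseteq H^-$.
\item If $z_0\ne z_t$ and $t<k-1$, then $z_0y_1\cdots y_tz_t$ is a longest path in $H^-$. Lemma \ref{lem:rotation}, applied in $H^-$, gives $Q\subseteq H^-$.
\item If $z_0\ne z_t$ and $t=k-1$, then $U=Y$, $F=\emptyset$, and $z_0y_1\cdots y_tz_t$ is a longest path in $H$. As $H$ has no reducible vertex, Lemma \ref{lem:rotation}, applied in $H$, gives a cycle $Q$ containing at most one of $u,v$.
\end{itemize}
Suppose that some $y^*\in Y$ is not in $U$. Then $Q\subseteq H^-$ and $t<a$, so $y^*$ has a neighbor $z^*$ in $H^-$ that is not on $Q$. Since $d(z^*)+|U|\ge k>a$, the vertex $z^*$ has a neighbor in $U$. Starting with $y^*z^*$ and going around $Q$ then contradicts the maximality of $t$. So $U=Y$, as desired.

Relabel so that $Q=y_1z_1\cdots y_az_ay_1$. Suppose first that neither $u$ nor $v$ is on $Q$. Since $d(u)+d(v)>a$, there is an index $j$ modulo $a$ with $u\sim y_j$ and $v\sim y_{j+1}$. Then $Q-z_j$ extends to the path required in (K2).

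Otherwise, by symmetry, we may assume that $u=z_a$. If $v\sim y_1$, we take the path $vy_1z_1\cdots y_au$. So assume that $v\not\sim y_1$. The set $F\cup\{v,z_1,\dots,z_a\}$ has at most $k$ elements, so $y_a$ has a neighbor $z$ outside it. The sets $\{j\in[a-1]:z\sim y_j\}$ and $\{j\in[a-1]:v\sim y_{j+1}\}$ have sizes at least $k/2-1$ and $k/2$. As $k-1>a-1$, they have a common element $j$, and we take the path $uy_1z_1\cdots y_jzy_az_{a-1}\cdots y_{j+1}v$.
\end{proof}

\subsection{The stripping process}

A \emph{step} in a graph $G$ consists of a nonempty set $X\subseteq V(G)$ together with at most one core $H\subseteq G$, such that every edge of $H$ meets $X$ and at most $(k-1)|X|$ edges of $G$ meet $X$. The \emph{gain} of the step is
\[
\lambda w(H)-\big(\xi(G)-\xi(G-X)\big),
\]
where the first term is $0$ if the step has no core. A step is \emph{tight} if it has gain $0$, its core $H$ is a component of $G$ isomorphic to $K_{k-1,2k-1}$ or $K_{k-1,2k}$, and $X=V(H)$.

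For \eqref{eqn:lower} we only need a step of nonnegative gain. The stronger conclusion below is used for Theorem \ref{thm:stability}.

\begin{lemma}\label{lem:step}
Every $P_{2k}$-free bipartite graph $G$ with at least one vertex has a step that is tight or has gain at least $|X|/(48k^3)$.
\end{lemma}

\begin{proof}
In each case below, the bound on the number of edges meeting $X$ will be clear.

\textbf{Case 1: some vertex $x$ has degree less than $k/2$.} Take $X=\{x\}$ and no core. The gain is $\theta-d(x)\ge\theta-\frac{k-1}2\ge\frac15$.

\textbf{Case 2: some vertex $y$ is reducible.} Take $X=\{y\}\cup N(y)$, and put $b:=d(y)-k+2$, so that $|X|=b+k-1$. Exactly $d(y)k/2$ edges meet $X$. By \eqref{eqn:theta},
\[
\xi(G)-\xi(G-X)=d(y)\eta-\theta=(b-k)\eta.
\]
If $b<k$, take no core. Then the gain is at least $\eta>\frac14$ and $|X|<2k$, which suffices. If $b\ge k$, choose $b$ neighbors of $y$ with the same neighborhood. They form the large side of a core $H\cong K_{k/2,b}$, of weight $b(b-1)/(k-1)$. By \eqref{eqn:quadratic}, the gain is at least
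\[
\lambda\frac{b(b-1)}{k-1}-\eta\frac{b(b-1)}{2(2k-1)}=\frac{(k-2)b(b-1)}{4(2k-1)^2}\ge\frac{2b}{16k^2}\ge\frac{|X|}{16k^2}.
\]

\textbf{Case 3: neither of the above.} Let $C$ be a component of $G$. By Lemma \ref{lem:smallside} it has parts $Y,Z$ with $k/2\le|Y|\le k-1$. Take $X=V(C)$, so that $\xi(G)-\xi(G-X)=\xi(C)$.

If $\xi(C)<0$, take no core. The gain is at least $\frac1{2k-1}$, because $(2k-1)\xi(C)$ is an integer. Also $0>\xi(C)\ge\eta|Z|-\theta(k-1)$, which gives $|Z|<2(k-1)^2$ and $|X|<2k^2$. So the gain is at least $|X|/(4k^3)$.

Assume from now on that $\xi(C)\ge0$. For an induced subgraph $C'$ of $C$ with parts $Y'\subseteq Y$ and $Z'\subseteq Z$, define
\[
f(C'):=|E(C')|-k|Y'|-\theta|Z'|+k\theta.
\]
Then
\begin{equation}\label{eqn:f}
f(C')\le(|Y'|-\theta)(|Z'|-k),
\end{equation}
with equality only if $C'$ is complete bipartite. Since $(k-\theta)|Y|\le k\theta$, we have $f(C)\ge\xi(C)\ge0$, and so $|Z|\ge k$.

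Start with $C'=C$. As long as $|Z'|>k$ and it is possible to do so, delete from $C'$ a vertex of $Y'$ of degree at most $k$, or a vertex of $Z'$ of degree less than $k/2$. A deletion from $Y'$ does not decrease $f$, and a deletion from $Z'$ increases $f$ by at least $\frac15$. Hence $f$ stays nonnegative. By \eqref{eqn:f}, a deletion from $Y'$ leaves $|Y'|\ge\theta$, so we always have $|Y'|\ge k/2$. Let $H$ be the final graph, and let its parts have sizes $a=|Y'|$ and $b=|Z'|\ge k$. Then
\begin{equation}\label{eqn:fH}
f(H)\ge\xi(C)+\frac{|Z|-b}5.
\end{equation}

We check that $H$ is a core. If $b=k$, then equality holds in \eqref{eqn:f}, so $H\cong K_{a,k}$, which is a core. If $b>k$, then $H$ satisfies the degree conditions of Lemma \ref{lem:core}. If moreover $a=k-1$, then no vertex of $Y$ was deleted, and hence no vertex of $Z$ was deleted. In that case $H=C$ has no reducible vertex. So Lemma \ref{lem:core} applies.

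We use $H$ as the core of our step. Let $\sigma:=\sum_{z\in Z'}(d_H(z)-\theta)$, so that $\eta\le\sigma/b\le a-\theta$. Then
\begin{equation}\label{eqn:fsigma}
f(H)=\sigma-k(a-\theta)\le\frac\sigma b(b-k).
\end{equation}
Next, summing the identity
\[
\frac{(k-1)(2d_H(z)-k+1)}{2k-1}=d_H(z)-\theta+\frac{k-1-d_H(z)}{2k-1}
\]
over $z\in Z'$ and multiplying by $\frac{b-1}{2(2k-1)}$ shows that
\begin{equation}\label{eqn:wsigma}
\lambda w(H)\ge\frac\sigma b\cdot\frac{b(b-1)}{2(2k-1)},
\end{equation}
with equality only if every vertex of $Z'$ has degree $k-1$ in $H$. Combining \eqref{eqn:fH}, \eqref{eqn:fsigma} and \eqref{eqn:wsigma} with \eqref{eqn:quadratic}, we find that the gain $\gamma=\lambda w(H)-\xi(C)$ satisfies
\begin{equation}\label{eqn:gain}
\gamma\ge\frac{|Z|-b}5+\frac\sigma b\cdot\frac{(b-2k)(b-2k+1)}{2(2k-1)}\ge0.
\end{equation}

If $\gamma=0$, then $|Z|=b\in\{2k-1,2k\}$ and equality holds in \eqref{eqn:wsigma}. So $H=C\cong K_{k-1,b}$ and the step is tight. If $\gamma>0$, then $\gamma\ge\frac1{8k^2}$, because $2(2k-1)^2\gamma$ is an integer. This suffices when $|X|\le6k$. Finally, suppose that $|X|>6k$. Using $\sigma/b>\frac14$ and $(b-2k)(b-2k+1)\ge\max\{0,b-2k\}$ in \eqref{eqn:gain}, we get
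\[
\gamma\ge\frac{|Z|-2k}{16k}\ge\frac{|X|-3k}{16k}\ge\frac{|X|}{32k}.\qedhere
\]
\end{proof}

\subsection{Proof of the lower bound}\label{sec:finish}

Consider a $(C_{2k},3)$-coloring of $K_{n,n}$ with $g$ colors, and regard each color class as a graph on all $2n$ vertices. Each class is $P_{2k}$-free, since the ends of a $P_{2k}$ are adjacent in $K_{n,n}$. The surpluses of the classes sum to $n^2-2\theta gn$.

In each color class, repeatedly take a step given by Lemma \ref{lem:step} and delete its set $X$, until no vertices remain. Let $\mc F$ be the family of cores of all these steps, in all colors, and let $\Gamma\ge0$ be the sum of the gains. The edges of a core are deleted in its own step, so the members of $\mc F$ are edge-disjoint. By \eqref{eqn:totalweight} and \eqref{eqn:theta},
\begin{equation}\label{eqn:master}
0\le\Gamma=\lambda\sum_{H\in\mc F}w(H)-(n^2-2\theta gn)\le2\lambda n(n-1)-n^2+2\theta gn=2\theta n(g-c_kn)-2\lambda n.
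\end{equation}
Therefore $g\ge c_kn+\lambda/\theta=c_kn+\frac{k-1}{2k(2k-1)}$. This proves \eqref{eqn:lower}. \qed

\section{Stability for $k\ge3$}\label{sec:stability}

\begin{proof}[Proof of Theorem \ref{thm:stability}]
Run the process of Section \ref{sec:finish}. Since $g\le(c_k+\eps)n$ and $2\theta<k$, inequality \eqref{eqn:master} gives $\Gamma\le k\eps n^2$. Let $M$ be the number of edges deleted in steps that are not tight. Such a step deletes at most $(k-1)|X|$ edges and has gain at least $|X|/(48k^3)$, so $M\le48k^5\eps n^2$.

Let $E_1$ and $E_2$ be the numbers of edges deleted in tight steps with cores $K_{k-1,2k-1}$ and $K_{k-1,2k}$, respectively. Then $E_1+E_2=n^2-M$. Since $w(K_{k-1,b})=b(b-1)$, these cores have weight $2$ and $2+\frac1{k-1}$ per edge, respectively. So \eqref{eqn:totalweight} gives
\[
2(n^2-M)+\frac{E_2}{k-1}\le2n^2,
\]
that is, $E_2\le2(k-1)M$.

Suppose that the core $K\cong K_{k-1,2k-1}$ of a tight step is not a component of its original color class. Then an edge $e$ of that color joins $K$ to a vertex deleted at an earlier step. That step deleted exactly one end of $e$, so it was not tight, and $e$ determines $K$. Hence there are at most $M$ such cores. It follows that the number of edges outside monochromatic components isomorphic to $K_{k-1,2k-1}$ is at most
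\[
M+2(k-1)M+(k-1)(2k-1)M\le2k^2M\le100k^7\eps n^2.
\]

For the second statement, let $K$ and $K'$ be distinct monochromatic components isomorphic to $K_{k-1,2k-1}$. Suppose that two vertices $u,v$ in the large side of $K$ both lie in $K'$. They have a common neighbor $y$ in $K'$, and $y\notin V(K)$ because $K$ and $K'$ are edge-disjoint. Then $uyv$ and a path of length $2k-2$ in $K$ form a $C_{2k}$ with at most two colors, which is impossible. So a pair in the large side of one such component lies in no other.

Each of these components has $\binom{2k-1}2=(k-1)(2k-1)$ pairs in its large side, which equals its number of edges. Thus the large sides contain at least $n^2-100k^7\eps n^2$ of the $n(n-1)$ pairs in $\binom A2\cup\binom B2$, and the small sides contain at most $100k^7\eps n^2$.
\end{proof}

\section{Upper bound for $k\ge3$}\label{sec:UB}

In this section we show that $r(K_{n,n},C_{2k},3)\le c_kn+o(n)$, which completes the proof of Theorem \ref{thm:main}. Both the result and the construction are from \cite{BB}. There, a single exponent $\delta$ controls the density of the family of small sides and the number of reserve colors, and the verification asks for $\eps<\delta$ in condition (H1) below but for $\delta\ll\eps$ in condition (D2). Using two different exponents, as we do here, removes this clash.

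\subsection{Main tool: the theorem of Joos, Mubayi and Smith}

We need the following case of \cite[Theorem 1.1]{JMS}.

\begin{theorem}[\cite{JMS}]\label{thm:JMS}
Fix integers $p,q\ge1$ and $\ell\ge2$. Let $\eps>0$ be sufficiently small, and let $d$ be sufficiently large in terms of $\eps$. Let $P,Q,R$ be disjoint sets with $d^\eps\le|P|\le|P\cup Q|\le\exp(d^{\eps^3})$. Let $\mc H_1,\mc H_2$ be nonempty hypergraphs, where each edge of $\mc H_1$ consists of $p$ vertices of $P$ and $q$ of $Q$, and each edge of $\mc H_2$ consists of one vertex of $P$ and two of $R$. Let $m$ be the minimum degree in $\mc H_2$ of a vertex of $P$. Let $\mc C$ be a family of subsets of $\mc H_1$, and let $\mc D$ be a family of subsets of $\mc H_1\cup\mc H_2$. For $x\in P$, let $\mc D_x^{j_1,j_2}$ consist of the members of $\mc D$ that have $j_1$ edges in $\mc H_1$ and $j_2$ edges in $\mc H_2$, one of the latter containing $x$. Assume the following, for all $j,j_1,j_2$ and all distinct $x,y\in P$.
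\begin{enumerate}[(H1)]
\item In $\mc H_1$, all degrees are at most $d$, and vertices of $P$ have degree at least $(1-d^{-\eps})d$.
\item Any two vertices lie in at most $d^{1-\eps}$ edges of $\mc H_1$.
\item Each vertex of $R$ lies in at most $d^{\eps^4}m$ edges of $\mc H_2$.
\item A vertex of $P$ and a vertex of $R$ lie together in at most $d^{-\eps}m$ edges of $\mc H_2$.
\end{enumerate}
\begin{enumerate}[(C1)]
\item Each member of $\mc C$ has size between $3$ and $\ell$.
\item Each edge of $\mc H_1$ lies in at most $\ell d^{j-1}$ members of $\mc C$ of size $j$.
\item For $2\le j'<j$, any $j'$ edges lie in at most $d^{j-j'-\eps}$ members of $\mc C$ of size $j$.
\end{enumerate}
\begin{enumerate}[(D1)]
\item Each member of $\mc D$ has size at most $\ell$ and has at least two edges in $\mc H_2$.
\item $|\mc D_x^{j_1,j_2}|\le d^{j_1+\eps^4}m^{j_2}$.
\item For $1\le j'\le j_1$, any $j'$ edges of $\mc H_1$ lie in at most $d^{j_1-j'-\eps}m^{j_2}$ members of $\mc D_x^{j_1,j_2}$.
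\item $|\mc D_x^{j_1,j_2}\cap\mc D_y^{j_1,j_2}|\le d^{j_1-\eps}m^{j_2}$.
\end{enumerate}
Then $\mc H_1\cup\mc H_2$ has a matching that covers $P$ and contains no member of $\mc C\cup\mc D$.
\end{theorem}

All implicit constants below depend only on $k$. We take $\ell$ large in terms of $k$, then $\eps$ small in terms of $k$ and $\ell$, and finally $\rho:=\eps^4/(4k)$.

\subsection{Definitions of $\mc H_1$, $\mc H_2$, $\mc C$ and $\mc D$}

After increasing $n$ by $O(1)$, Wilson's theorem \cite{Wilson} gives a family of $(k-1)$-subsets of $A$ covering each pair exactly once, and likewise for $B$. Keep each of these sets independently with probability $n^{-1/5}$, and let $\mc S$ be the family of sets kept. Call two distinct vertices \emph{linked} if some member of $\mc S$ contains both. Let $D:=n^{-1/5}(n-1)/(k-2)$. We fix an outcome in which
\begin{itemize}
\item every vertex lies in $(1+O(n^{-1/5}))D$ members of $\mc S$, and
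\item for any two vertices, $O(n^{3/5})=O(D^2/n)$ vertices are linked to both.
\end{itemize}
Such an outcome exists. Indeed, these quantities have expectations $D$ and $O(n^{3/5})$, and each depends on $O(n)$ of the random choices, with each choice having effect $O(1)$. By McDiarmid's inequality \cite{McD}, a deviation of $n^{3/5}$ has probability $\exp(-\Omega(n^{1/5}))$, and a union bound applies.

A \emph{tile} is a copy of $K_{k-1,2k-1}$ in $K_{n,n}$ whose small side is in $\mc S$ and whose large side contains no linked pair. Let $W$ and $W'$ be disjoint sets of $\lceil c_kn\rceil$ and $\lceil n^{1-\rho}\rceil$ colors. With $V=A\cup B$, let $P:=E(K_{n,n})$ and $R:=V\times W'$, and let $Q$ consist of $V\times W$ and the unlinked pairs in $\binom A2\cup\binom B2$.

For each tile $K$ with large side $Z$ and each $c\in W$, the hypergraph $\mc H_1$ has the edge
\[
E(K)\cup(V(K)\times\{c\})\cup\binom Z2.
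\]
For each $ab\in P$ and $c\in W'$, the hypergraph $\mc H_2$ has the edge $\{ab,(a,c),(b,c)\}$. So $m=|W'|$. We view the edges of $\mc H_1\cup\mc H_2$ as colored subgraphs of $K_{n,n}$ and call them \emph{pieces}.

The pieces of a matching are edge-disjoint, and those of the same color are vertex-disjoint. If two pieces of a matching share two vertices, then these vertices lie in the same part of $K_{n,n}$, so both pieces are tiles. The two vertices must also be linked, since otherwise their pair is a common element of $Q$. So the two tiles have the same small side.

A \emph{ring} is a matching of $j$ pieces, with $j$ even and $4\le j\le2k$, that can be ordered cyclically so that the pieces alternate between two colors and consecutive pieces share a vertex. A vertex lies in at most two pieces of a ring, so these $j$ shared vertices are distinct. Let $\mc C$ be the set of rings contained in $\mc H_1$, and let $\mc D$ be the set of all other rings.

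\begin{claim}
A matching that covers $P$ and contains no ring gives a $(C_{2k},3)$-coloring of $K_{n,n}$.
\end{claim}

\begin{proof}
Suppose that some $2k$-cycle $C$ has at most two colors. Let $T$ be the intersection graph of the pieces of the matching that contain an edge of $C$. Then $T$ is connected and has at most $2k$ vertices. A cycle in $T$ would be a ring, so $T$ is a tree. If two adjacent pieces shared only one vertex, then removing the corresponding edge of $T$ would split $E(C)$ into two nonempty sets with at most one vertex in common, which is impossible. So all of the pieces are tiles with the same small side. But then $C$ has at most $k-1$ vertices in one part, a contradiction.
\end{proof}

\subsection{Checking the conditions}

\textbf{The $\mc H$ conditions.} Up to a factor $1+O(n^{-1/5})$, the degrees in $\mc H_1$ of an element of $P$, an element of $V\times W$, and an unlinked pair are, respectively,
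\[
2D\frac{n^{2k-2}}{(2k-2)!}c_kn,\qquad D\frac{n^{2k-1}}{(2k-1)!}+\frac{nD}{k-1}\cdot\frac{n^{2k-2}}{(2k-2)!},\qquad\frac{nD}{k-1}\cdot\frac{n^{2k-3}}{(2k-3)!}c_kn.
\]
All three equal $\frac{3k-2}{(k-1)(2k-1)!}Dn^{2k-1}$. Let $d=\Theta(Dn^{2k-1})$ be the maximum degree of $\mc H_1$. Then (H1) and the conditions on $|P|$ and $|Q|$ hold.

There are $O(nd)$ tiles in all. Of these, $O(d)$ contain a given vertex, $O(d/n)$ contain two given unlinked vertices, and $O(d/D)$ contain two given linked vertices. Also, $O(d/(nD))$ tiles contain three given vertices with at least one of them in the large side. Two distinct elements of $P\cup Q$ prescribe either a color and two vertices, or three vertices with at least one in the large side. So they lie in $O(d/D)$ edges of $\mc H_1$, which gives (H2). In $\mc H_2$, each vertex of $R$ has degree $n$ and each codegree is at most $1$, so (H3) and (H4) hold.

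\textbf{The $\mc C$ conditions.} Condition (C1) is clear. A \emph{chain} of length $i$ from $x$ to $y$ consists of distinct vertices $x=x_0,\dots,x_i=y$ and tiles $K_1,\dots,K_i$ with $x_{h-1},x_h\in V(K_h)$ for each $h$. Fix $x\ne y$. There are $O(d/D)$ chains of length $1$. Distinguishing whether $x_1$ is linked to none, one or both of $x,y$, the number of chains of length $2$ is
\[
O\left(n\cdot\frac{d^2}{n^2}+D\cdot\frac{d^2}{nD}+\frac{D^2}n\cdot\frac{d^2}{D^2}\right)=O\left(\frac{d^2}n\right).
\]
Each further tile contributes a factor $O(d)$, so there are $O(d^i/n)$ chains of length $i$ for all $i\ge2$.

A ring of size $j$ through a given piece is determined by a second color and a chain of length $j-1\ge3$ between two vertices of that piece. There are $O(d^{j-1})$ choices, which gives (C2). Now prescribe $j'$ pieces and their positions in the ring, where $2\le j'<j$. The other pieces form $h\ge1$ chains, each with $O(1)$ choices for its ends, so their tiles can be chosen in $O(d^{j-j'}/D^h)$ ways. A color remains to be chosen only if all the prescribed pieces have the same color, and then $h\ge2$. So the number of rings is $O(d^{j-j'}(1/D+n/D^2))=O(d^{j-j'}n^{-3/5})$, which gives (C3).

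\textbf{The $\mc D$ conditions.} A ring in $\mc D$ has either $j_1=0$ and $j_2\ge4$, or $j_1=j_2\ge2$. So (D1) holds. By the choice of $\eps$ and $\rho$, it is enough to bound the three counts in (D2), (D3) and (D4) by
\begin{equation}\label{eqn:Dcounts}
O(d^{j_1}n^{j_2}),\qquad O(d^{j_1-j'}n^{j_2-1}),\qquad O(d^{j_1}n^{j_2-1}),
\end{equation}
respectively. If $j_1=0$, the ring is a cycle of length $j_2$ in $K_{n,n}$ with two colors. The edge $x$ prescribes two of its vertices and the edges $x,y$ prescribe at least three, so \eqref{eqn:Dcounts} holds.

Let $j_1=j_2=s\ge2$. The two colors and the $s$ tiles determine the ring up to $O(1)$ choices. The two tiles next to $x$ each contain a prescribed vertex. So (D2) counts $O(n^2\cdot d^2\cdot(nd)^{s-2})=O(d^sn^s)$ rings. Prescribing $j'\ge1$ colored tiles removes the choice of one color and a factor of at least $d$ for each of these tiles, which gives the second bound in \eqref{eqn:Dcounts}. In (D4), the edges $x$ and $y$ have the same color and are disjoint. If $s\ge3$, at least three tiles contain a prescribed vertex, and we get $O(n^2\cdot d^3\cdot(nd)^{s-3})=O(d^sn^{s-1})$ rings. If $s=2$, both tiles contain two prescribed vertices, and we get $O(n^2(d/D)^2)=O(d^2n)$ rings.

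Theorem \ref{thm:JMS} now gives a $(C_{2k},3)$-coloring with at most $|W|+|W'|=c_kn+O(n^{1-\rho})$ colors. \qed

\section{Concluding remarks}\label{sec:conclusion}

For each $k\ge3$, the difference $r(K_{n,n},C_{2k},3)-c_kn$ lies between a positive constant and $O(n^{1-\rho})$ for some $\rho=\rho(k)>0$. We do not know whether it is bounded. By Theorem \ref{thm:stability}, a coloring with $c_kn+O(1)$ colors would have to place all but $O(n)$ edges in monochromatic copies of $K_{k-1,2k-1}$, and the smaller sides of these copies could cover only $O(n)$ pairs.

Lemmas \ref{lem:pair} and \ref{lem:step} do not use the fact that $|A|=|B|$, so they also give a lower bound on $r(K_{n_1,n_2},C_{2k},3)$. When $n_1\ne n_2$, it seems natural to use different values of $\theta$ on the two sides, and it would be interesting to know whether this leads to the asymptotic value. The question from \cite{BB} of estimating $r(K_{n,n},C_{2k},q)$ for $q>3$ is not addressed by our method.

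\end{document}
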